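# A Short Proof of the Pumping Lemma for Higher-order Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Asada and Kobayashi's pumping lemma for the tree languages of higher-order grammars. As in their theorem, a periodicity conjecture is assumed at arbitrary orders, and nothing is assumed up to order 2. The key step is to mark the pumped trees, by means of simply-typed λ-terms, so that the number of marks is exactly an affine function of the number of iterations. A single use of periodicity then gives a strictly increasing chain.

## 1 Introduction

We revisit the pumping lemma for languages generated by non-deterministic, possibly unsafe, higher-order grammars. Asada and Kobayashi [1] showed that every infinite order-$n$ tree language contains a chain $\pi_0\prec\pi_1\prec\cdots$ under homeomorphic embedding, with $|\pi_k|$ at most $n$-fold exponential in $k$. Above order 2, their result assumes a consequence of a conjectured higher-order Kruskal theorem.

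Their proof extracts a family of terms $C[D^k[u]]$ from the grammar, using a variant of Parys' type system [8] and an auxiliary linear type system. The conjecture makes the trees of these terms weakly increasing along an arithmetic progression. The hard part is to make the increase strict. They achieve this by induction on the order. Each step selects a path with another variant of the type system, converts the path into the frontier of a tree of lower order, and invokes the conjecture again.

We obtain strictness by counting. We construct $C$, $D$ and $u$ so that $C[D^k[u]]$ evaluates to a tree of the language in which *exactly* $\alpha+\beta k$ nodes are marked, with $\beta>0$. These marked trees are pairwise different, so every embedding between two of them is strict. It remains strict when the marks are erased. The construction uses one transformation, whose properties we prove in full. Beyond textbook facts about the simply-typed λ-calculus and well quasi-orders, we use only Kruskal's tree theorem.

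Section 2 fixes notation and states the theorem. Section 3 defines the transformation and proves its soundness, and Section 4 proves its completeness. Section 5 derives the theorem, and Section 6 removes the assumption up to order 2. Section 7 compares the proof with earlier work, and Section 8 concludes.

## 2 Preliminaries

### 2.1 λ-terms and Higher-order Grammars

Simple types are given by $\kappa::=\mathsf o\mid\kappa\to\kappa'$, with $\mathrm{order}(\mathsf o)=0$ and $\mathrm{order}(\kappa\to\kappa')=\max(\mathrm{order}(\kappa)+1,\mathrm{order}(\kappa'))$. *Terms* over a finite ranked alphabet are the well-typed expressions
$$t::=x\mid A\mid a\,t_1\cdots t_k\mid t_1\,t_2\mid\lambda x.t\mid t_1+t_2 .$$
Here $A$ is a typed non-terminal and $a$ is a terminal of arity $k$. Terminals and the choice operator $+$ have ground arguments and ground results. Non-terminals do not count as free variables.

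The size $|t|$ is the number of nodes of the syntax tree of $t$. By the *order* of a term we mean the order of its type. The order of a redex $(\lambda x.r)\,u$ is the order of $\lambda x.r$, and $\to_\ell$ contracts one redex of order $\ell$, in any position.

A term is *pure* if it contains neither non-terminals nor $+$. A *tree* is a term built from terminals alone. The normal form of a closed ground pure term $s$ is a tree, written $\mathcal T(s)$. We put $\exp_0(x)=x$ and $\exp_{n+1}(x)=2^{\exp_n(x)}$.

An *order-$n$ grammar* $\mathcal G$ has finitely many non-terminals, of order at most $n$, including a ground start symbol $S$. Each non-terminal $A$ has finitely many rules $A\,\vec x\to r_i$ $(1\le i\le p)$. Each $r_i$ is a ground term without $\lambda$ or $+$ whose variables are among $\vec x$. By adding $A\,\vec x\to A\,\vec x$, we may assume $p\ge1$. The *body* of $A$ is $t_A=\lambda\vec x.(r_1+\cdots+r_p)$. All subterms of bodies have order at most $n$.

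For closed ground terms $t$, the tree languages $\mathcal L(t)$ are the least sets satisfying the following clauses.

1. If $\pi_i\in\mathcal L(t_i)$ for all $i$, then $a\,\pi_1\cdots\pi_k\in\mathcal L(a\,t_1\cdots t_k)$.
2. $\mathcal L(t_i)\subseteq\mathcal L(t_1+t_2)$ for $i=1,2$.
3. $\mathcal L(([u/x]r)\,\vec v)\subseteq\mathcal L((\lambda x.r)\,u\,\vec v)$.
4. $\mathcal L(t_A\,\vec v)\subseteq\mathcal L(A\,\vec v)$.

Then $\mathcal L(\mathcal G)=\mathcal L(S)$ is the usual call-by-name language of $\mathcal G$. We say that $\pi$ is *selected from* $t$ if $\pi\in\mathcal L(t)$ follows from clauses 1 and 2 alone.

The next two lemmas are standard.

**Lemma 1.** *Let $\ell\ge1$. If all redexes of $t$ have order at most $\ell$, then $t\to_\ell^*t'$ for some $t'$ with $|t'|\le2^{|t|}$ whose redexes all have order less than $\ell$. Hence $|\mathcal T(s)|\le\exp_n(|s|)$ for every closed ground pure term $s$ whose redexes have order at most $n$.*

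*Proof.* We use induction on $t$. The only non-trivial case is $t=t_1t_2$. Let $t_1',t_2'$ be given by the induction hypothesis. If $t_1'$ is an abstraction, then $t$ begins with a redex, so $t_1'$ has order at most $\ell$. If $t_1'$ is an abstraction $\lambda x.r$ of order exactly $\ell$, take $t'=[t_2'/x]r$. Its size is at most $|t_1'||t_2'|$, and each new redex has as its function part $t_2'$, whose order is less than $\ell$. Otherwise take $t'=t_1't_2'$. ∎

Let $A^{(0)}=A$, and obtain $A^{(i+1)}$ from $t_A$ by replacing every non-terminal $B$ with $B^{(i)}$.

**Lemma 2.** *If $\mathcal G$ has order $n$ and $\pi\in\mathcal L(\mathcal G)$, then for some $m$ there is a reduction*
$$S^{(m)}=t_n\to_n^*t_{n-1}\to_{n-1}^*\cdots\to_1^*t_0$$
*such that $\pi$ is selected from $t_0$.*

*Proof.* An *$m$-unfolding* of a term replaces each occurrence of a non-terminal $A$ with some $A^{(i)}$, $i\ge m$. We claim that if $\pi\in\mathcal L(t)$, then there is $m$ such that $\pi$ is selected from the β-normal form of every $m$-unfolding of $t$. This follows by induction on the derivation of $\pi\in\mathcal L(t)$. Clauses 1 and 2 are immediate. For clause 3, an $m$-unfolding of a redex reduces to an $m$-unfolding of its contractum. For clause 4, an $(m+1)$-unfolding of $A\,\vec v$ is an $m$-unfolding of $t_A\,\vec v$. Now normalize $S^{(m)}$ by Lemma 1. ∎

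### 2.2 Homeomorphic Embedding

The *homeomorphic embedding* $\preceq$ on trees is generated by the rules
$$\frac{\pi_i\preceq\pi_i'\ \text{ for all }i}{a\,\pi_1\cdots\pi_k\preceq a\,\pi_1'\cdots\pi_k'}\qquad\qquad\frac{\pi\preceq\pi_i\ \text{ for some }i}{\pi\preceq a\,\pi_1\cdots\pi_k}.$$
It is a partial order, and we write $\prec$ for its strict part. If $\pi\prec\pi'$, then $|\pi|<|\pi'|$.

Kruskal's tree theorem [7] says that, over a finite alphabet, every infinite sequence of trees has indices $i<j$ with $\pi_i\preceq\pi_j$. Well quasi-orders are closed under finite products, so the same holds for tuples of trees of a fixed length, ordered componentwise.

### 2.3 The Conjecture and the Pumping Lemma

As in [1], the following conjecture concerns every finite ranked alphabet.

**Conjecture 3 (periodicity [1]).** *There are quasi-orders $\preceq_\kappa$ on the closed pure terms of each type $\kappa$, modulo βη-equality, such that:*

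- *$s\preceq_{\mathsf o}s'$ if and only if $\mathcal T(s)\preceq\mathcal T(s')$;*
- *$f\preceq_{\kappa\to\kappa'}f'$ and $s\preceq_\kappa s'$ imply $f\,s\preceq_{\kappa'}f'\,s'$;*
- *for all $g:\kappa\to\kappa$ and $u:\kappa$, there are $i,j>0$ with $g^iu\preceq_\kappa g^{i+j}u\preceq_\kappa g^{i+2j}u\preceq_\kappa\cdots$.*

**Theorem 4 (pumping lemma [1]).** *Let $\mathcal G$ be an order-$n$ grammar with $\mathcal L(\mathcal G)$ infinite. Suppose that $n\le2$ or that Conjecture 3 holds. Then there are trees $\pi_0\prec\pi_1\prec\pi_2\prec\cdots$ in $\mathcal L(\mathcal G)$ and constants $c,d$ such that $|\pi_k|\le\exp_n(ck+d)$ for all $k\ge0$.*

The plan of the proof is as follows. We transform $S$ into pure terms containing marks. Every resulting term evaluates to a marked tree of the language with exactly as many marks as the term itself (Lemma 7). The number of marks can be made arbitrarily large (Lemma 10). The transformation uses finitely many types, so some segment of a derivation can be repeated, adding marks each time (Lemma 11).

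## 3 The Marking Transformation

Fix an order-$n$ grammar $\mathcal G$ over an alphabet $\Sigma$. Let $\hat\Sigma$ consist of three nullary terminals $\circ,\star,\bullet$ and a terminal $\hat a$ of arity $k+1$ for each $a\in\Sigma$ of arity $k$. A *marking* of a $\Sigma$-tree is obtained by changing each label $a$ to $\hat a$ and giving the node a new first child, which is one of $\circ,\star,\bullet$. The *weight* of a marking is its number of $\bullet$'s.

**Lemma 5.** *If $\xi,\xi'$ are markings of $\pi,\pi'$ and $\xi\prec\xi'$, then $\pi\prec\pi'$.*

*Proof.* Induction on the derivation of $\xi\preceq\xi'$ gives $\pi\preceq\pi'$, because a marking cannot embed into one of the added leaves. Moreover, $2|\pi|=|\xi|<|\xi'|=2|\pi'|$. ∎

### 3.1 Types and Rules

The transformation resolves all choices and replaces each argument with a bounded number of versions of it. A version is passed in one of three modes.

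- A *linear* version (mode $\mathsf L$) is used exactly once. It may contain any number of marks.
- A *plain* version (mode $\mathsf P$) may be used any number of times. It contains no mark.
- A *markable* version (mode $\mathsf M$) may be used any number of times. It has one slot for a mark, which is filled separately at each use.

Thus evaluation neither copies nor discards a mark.

We define the *refinements* of a simple type by induction. A *parameter over $\kappa$* has the form $\sigma^{\mathsf L}$, $\sigma^{\mathsf P}$ or $\sigma^{\mathsf M}$, where $\sigma$ refines $\kappa$. The only refinement of $\mathsf o$ is $\mathsf o$. The refinements of $\kappa\to\kappa'$ are the expressions
$$(p_1,\dots,p_m)\to\sigma\qquad(m\ge0),$$
where $\sigma$ refines $\kappa'$ and the $p_i$ are parameters over $\kappa$, subject to two conditions.

- **(T1)** At most $n$ of the $p_i$ are linear, and the others are pairwise distinct.
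- **(T2)** If $\kappa\to\kappa'$ has order 1, no $p_i$ is markable.

By (T1), each simple type has finitely many refinements. We translate refinements and parameters into simple types by
$$\langle\mathsf o\rangle=\mathsf o,\qquad\langle(p_1,\dots,p_m)\to\sigma\rangle=\langle p_1\rangle\to\cdots\to\langle p_m\rangle\to\langle\sigma\rangle,$$
$$\langle\sigma^{\mathsf L}\rangle=\langle\sigma^{\mathsf P}\rangle=\langle\sigma\rangle,\qquad\langle\sigma^{\mathsf M}\rangle=\mathsf o\to\langle\sigma\rangle .$$
If $\sigma$ refines $\kappa$, then $\mathrm{order}\langle\sigma\rangle\le\mathrm{order}(\kappa)$, by induction and (T2).

A *judgment* has the form $t\Rightarrow s:\sigma$. Its *source* $t$ is a term over $\Sigma$ whose type is refined by $\sigma$. Its *target* $s$ is a pure term over $\hat\Sigma$. Targets use a distinguished ground variable $\sharp$. For each source variable $x:\kappa$ and each parameter $p$ over $\kappa$, there is also an infinite supply of target variables of type $\langle p\rangle$, called the *copies of $x$ with parameter $p$*.

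A *mark* of $s$ is a free occurrence of $\sharp$, and $\mathrm{mk}(s)$ is the number of marks. An *anchor* of $s$ is an occurrence of $\star$ or a free occurrence of a linear copy. Anchors will identify the arguments that have to be passed linearly.

In the following rules, $\theta$ ranges over $\circ,\star,\sharp$.

$$\frac{y\text{ is a copy of }x\text{ with parameter }\sigma^{\mathsf L}\text{ or }\sigma^{\mathsf P}}{x\Rightarrow y:\sigma}\ (\text{Var})\qquad\frac{y\text{ is a copy of }x\text{ with parameter }\sigma^{\mathsf M}}{x\Rightarrow y\,\theta:\sigma}\ (\text{VarM})$$

$$\frac{t_i\Rightarrow s_i:\mathsf o\ \text{ for all }i}{a\,t_1\cdots t_k\Rightarrow\hat a\,\theta\,s_1\cdots s_k:\mathsf o}\ (\text{Const})\qquad\frac{t_i\Rightarrow s:\mathsf o}{t_1+t_2\Rightarrow s:\mathsf o}\ (\text{Choice})\qquad\frac{t_A\Rightarrow s:\sigma}{A\Rightarrow s:\sigma}\ (\text{NT})$$

$$\frac{t\Rightarrow s:\sigma}{\lambda x.t\Rightarrow\lambda y_1\cdots y_m.s:(p_1,\dots,p_m)\to\sigma}\ (\text{Abs})$$

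$$\frac{t\Rightarrow s:(\sigma_1^{\mu_1},\dots,\sigma_m^{\mu_m})\to\sigma\qquad u\Rightarrow v_i:\sigma_i\ \text{ for all }i}{t\,u\Rightarrow s\,\bar v_1\cdots\bar v_m:\sigma}\ (\text{App})$$

In (Abs), the $y_i$ are distinct copies of $x$, with parameters $p_i$. They must include all copies of $x$ free in $s$, and each linear $y_i$ must occur free in $s$ exactly once. In (App), the conditions depend on the mode:

| Mode $\mu_i$ | Condition on $v_i$ | Argument $\bar v_i$ |
|---|---|---|
| $\mathsf L$ | none | $v_i$ |
| $\mathsf P$ | no anchor and no mark | $v_i$ |
| $\mathsf M$ | no anchor and exactly one mark | $\lambda\sharp.v_i$ |

We call the premises of (App) with mode $\mathsf P$ or $\mathsf M$ *non-linear*, and all other premises of all rules *linear*. A non-linear premise contributes neither marks nor anchors to the conclusion. By induction, if $t\Rightarrow s:\sigma$, then $s$ has type $\langle\sigma\rangle$, and each free variable of $s$ is $\sharp$ or a copy of a free variable of $t$.

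**Example 6.** The rules
$$S\to R\,A,\qquad R\,f\to f\,e,\qquad R\,f\to R\,(T\,f),\qquad A\,x\to a\,x,\qquad T\,f\,x\to f\,(f\,x)$$
generate the trees $a^{2^k}e$. Let $\tau=(\mathsf o^{\mathsf L})\to\mathsf o$, and transform $R$ at type $(\tau^{\mathsf M},\tau^{\mathsf L})\to\mathsf o$. After contracting the redexes that come from $T$, we obtain the targets $C[D^k[u]]$, where
$$C=[\,]\ (\lambda\sharp\,x.\,\hat a\,\sharp\,x)\ (\lambda x.\,\hat a\,{\circ}\,x),\qquad u=\lambda g\,f.\,f\,(\hat e\,{\circ}),$$
$$D=\lambda g\,f.\,[\,]\ (\lambda\sharp\,x.\,g\,\sharp\,(g\,{\circ}\,x))\ (\lambda x.\,g\,\sharp\,(f\,x)).$$
Each $D$ doubles the number of $a$'s but adds exactly one mark.

### 3.2 Soundness

**Lemma 7 (soundness).** *If $S\Rightarrow s:\mathsf o$, then $\mathcal T([\bullet/\sharp]s)$ is a marking, of weight $\mathrm{mk}(s)$, of a tree in $\mathcal L(\mathcal G)$.*

*Proof.* We define sets $R_\sigma$ and $R_p$ of triples $(t,s,w)$, where $t$ and $s$ are closed source and target terms of the appropriate types and $w\in\mathbb N$.

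- $(t,s,w)\in R_{\mathsf o}$ iff $\mathcal T(s)$ is a marking of weight $w$ of a tree in $\mathcal L(t)$.
- $(t,s,w)\in R_{(p_1,\dots,p_m)\to\sigma}$ iff $(t\,u,\ s\,v_1\cdots v_m,\ w+\sum_iw_i)\in R_\sigma$ for all closed $u$ and all $v_i,w_i$ with $(u,v_i,w_i)\in R_{p_i}$.
- $R_{\sigma^{\mathsf L}}=R_\sigma$, and $R_{\sigma^{\mathsf P}}$ consists of the triples in $R_\sigma$ with $w=0$.
- $R_{\sigma^{\mathsf M}}$ consists of the triples $(t,s,0)$ such that $(t,s\,{\circ},0)$, $(t,s\,{\star},0)$ and $(t,s\,{\bullet},1)$ belong to $R_\sigma$.

By induction on types, membership in $R_\sigma$ is invariant under β-conversion of $s$. It is also preserved when $t$ is replaced with a term $t'$ such that $\mathcal L(t\,\vec u)\subseteq\mathcal L(t'\,\vec u)$ for all complete lists $\vec u$ of closed arguments.

Suppose $t\Rightarrow s:\sigma$, and let $\gamma$ and $\rho$ be closing substitutions for $t$ and $s$. Assume $\rho\sharp\in\{\circ,\star,\bullet\}$, and put $w_\sharp=1$ if $\rho\sharp=\bullet$ and $w_\sharp=0$ otherwise. For each copy $y$ free in $s$, of a variable $x$ and with parameter $p$, assume $(\gamma x,\rho y,w_y)\in R_p$. Let $w(s)$ be the sum of $w_z$ over all free *occurrences* of variables $z$ in $s$. We show
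$$(\gamma t,\ \rho s,\ w(s))\in R_\sigma$$
by induction on the derivation.

The cases (Var), (VarM) and (Const) follow from the definitions. The cases (Choice) and (NT) follow from clauses 2 and 4 for $\mathcal L$.

For (Abs), take $(u,v_i,w_i)\in R_{p_i}$. Extend $\gamma$ by $x\mapsto u$ and $\rho$ by $y_i\mapsto v_i$, and put $w_{y_i}=w_i$. Each linear $y_i$ occurs once, and $w_i=0$ for the other $y_i$. The $y_i$ therefore contribute exactly $\sum_iw_i$ to the sum for the body. The induction hypothesis and clause 3 give the result.

For (App), let $p_i=\sigma_i^{\mu_i}$. It suffices to show $(\gamma u,\rho\bar v_i,w(\bar v_i))\in R_{p_i}$ for each $i$. In mode $\mathsf L$ this is the induction hypothesis. In the other modes $\bar v_i$ has no mark and no free linear copy, so $w(\bar v_i)=0$. Together with the induction hypothesis, this settles mode $\mathsf P$. In mode $\mathsf M$ we have $w(v_i)=w_\sharp$, and we apply the induction hypothesis once for each of the three values of $\rho\sharp$.

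The lemma is the case $t=S$, $\rho\sharp=\bullet$. ∎

## 4 Completeness of the Transformation

We start from a large tree and follow the reduction of Lemma 2 backwards. Before undoing the reductions of order $\ell$, we arrange that every argument without an anchor has at most one mark. Such arguments can then be shared without losing marks.

For $\ell\ge1$, call a derivation *$\ell$-good* if every judgment $r\Rightarrow v:\tau$ in it satisfies the following conditions.

- **(G1)** $v$ has at most $\ell$ anchors.
- **(G2)** If $r$ has order less than $\ell$ and $v$ has no anchor, then $v$ has at most one mark, and none if $\ell=1$.

**Lemma 8 (subject expansion).** *Let $1\le\ell\le n$ and $t\to_\ell t'$. If $t'\Rightarrow s':\sigma$ has an $\ell$-good derivation, then so does $t\Rightarrow s:\sigma$ for some $s$ with $\mathrm{mk}(s)=\mathrm{mk}(s')$.*

*Proof.* We also ensure that $s$ has the same anchors as $s'$, with multiplicity, and no new free variables. A replacement of a subderivation with these properties preserves the side conditions, (G1) and (G2) at all judgments below it. By induction on the context of the redex, it is therefore enough to treat
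$$t=(\lambda x.r)\,u,\qquad t'=[u/x]r.$$
We may assume that neither $x$ nor any variable bound in $r$ is free in $u$.

Let $u\Rightarrow v_j:\sigma_j$ $(j\in J)$ be the judgments of the given derivation at the occurrences of $u$ that were substituted for $x$. The $v_j$ are disjoint subterms of $s'$. No copy free in $v_j$ is bound in $s'$, so an anchor of $v_j$ is an anchor of every enclosing target. Since $u$ has order less than $\ell$, condition (G2) leaves three cases. In each case we replace the subderivation for $u$ with an axiom for $x$.

- **(a)** *$v_j$ has an anchor.* Use $x\Rightarrow y_j:\sigma_j$, where $y_j$ is a fresh copy with parameter $\sigma_j^{\mathsf L}$.
- **(b)** *$v_j$ has no anchor and no mark.* Use $x\Rightarrow y_p:\sigma_j$, where $p=\sigma_j^{\mathsf P}$.
- **(c)** *$v_j$ has no anchor and one mark.* Use $x\Rightarrow y_p\,\sharp:\sigma_j$, where $p=\sigma_j^{\mathsf M}$.

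In (b) and (c), a single copy $y_p$ serves all indices $j$ with the same parameter $p$. By (G1) for $s'$, case (a) occurs at most $\ell\le n$ times. It never occurs within a non-linear premise, since such a premise has no anchor. In particular, it never occurs under $\lambda\sharp$. Case (c) does not occur if $\ell=1$.

Propagate these replacements to the root, obtaining $r\Rightarrow s_0:\sigma$. Compare each new target with the corresponding old one. Its number of anchors has not increased. This number is zero only if it was zero before, and in that case the number of marks is unchanged. Occurrences of copies bound outside the $v_j$ are untouched. Hence the side conditions, (G1) and (G2) still hold.

Now apply (Abs), binding all the new copies. The resulting type satisfies (T1) and (T2) by the remarks above. The resulting judgment satisfies (G1), and (G2) is vacuous for it because $\lambda x.r$ has order $\ell$.

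Finally apply (App). For a linear $y_j$, use the old derivation of $u\Rightarrow v_j:\sigma_j$. For a shared $y_p$, use any one of the derivations that it replaced. This gives $t\Rightarrow s:\sigma$.

The terms $v_j$ of case (a) have merely been moved, with all their marks and anchors. In case (c), each occurrence of $\sharp$ has stayed in place, as the argument of $y_p$. The non-linear arguments contribute no marks or anchors. Thus $s$ and $s'$ have the same number of marks and the same anchors, and $s$ has no new free variables. In particular, the last judgment satisfies (G1) and (G2). ∎

**Lemma 9 (thinning).** *If $t\Rightarrow s:\sigma$ has an $\ell$-good derivation and $\mathrm{mk}(s)\ge2^N$, then $t\Rightarrow s':\sigma$ has an $(\ell+1)$-good derivation for some $s'$ with $\mathrm{mk}(s')\ge N$.*

*Proof.* Read $\hat a\,\theta\,s_1\cdots s_k$ as an iterated application, so that each node of $s$ has at most two children. Walk from the root to a mark, always entering a child that contains the most marks of $s$. Whenever the other child also contains marks of $s$, select one of them. The number of marks below the current node drops only at such steps, and by a factor of at most two. So at least $N$ marks are selected.

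Obtain $s'$ by replacing the mark at the end of the walk with $\star$, keeping the selected marks, and replacing all other marks with $\circ$. This only changes some choices of $\theta$ outside the non-linear premises, so we still have a derivation. Each target gains at most one anchor, which gives (G1).

We check (G2). For a judgment within a non-linear premise, the marks of its target are marks of the innermost such premise, so there is at most one. For any other judgment, the marks of its target are marks of $s'$. If that target has no anchor, it does not contain the new $\star$. It then lies in one subterm hanging off the walk, and contains at most one selected mark. ∎

**Lemma 10 (completeness).** *If $\mathcal L(\mathcal G)$ is infinite, then for every $N$ there is a derivation of $S\Rightarrow s:\mathsf o$ with $\mathrm{mk}(s)\ge N$.*

*Proof.* Since $\Sigma$ is finite, some $\pi\in\mathcal L(\mathcal G)$ has a branch with more than $\exp_n(N)$ nodes. Take $t_n,\dots,t_0$ as in Lemma 2. The selection of $\pi$ from $t_0$ gives a derivation for $t_0$ using only (Const) and (Choice). Choose $\theta=\star$ at the leaf of the branch, $\theta=\sharp$ at its other nodes, and $\theta=\circ$ elsewhere. This derivation is 1-good, and its target has at least $\exp_n(N)$ marks.

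For $\ell=1,\dots,n$, use Lemma 8 repeatedly to pass from $t_{\ell-1}$ to $t_\ell$, and then apply Lemma 9. We obtain $S^{(m)}\Rightarrow s:\mathsf o$ with $\mathrm{mk}(s)\ge N$. Inserting (NT) wherever a non-terminal was unfolded turns this into a derivation of $S\Rightarrow s:\mathsf o$. ∎

## 5 Proof of the Main Theorem

We first extract the family to be pumped. This step does not use the conjecture.

**Lemma 11.** *If $\mathcal L(\mathcal G)$ is infinite, there are pure one-hole contexts $C,D$ and a pure term $u$ over $\hat\Sigma$, and integers $\alpha\ge0$, $\beta\ge1$, with the following properties.*

1. *The terms $u$ and $D[u]$ are closed and have the same type $\kappa$, of order at most $n$.*
2. *For all $k\ge0$, the term $C[D^k[u]]$ is closed and ground, and its redexes have order at most $n$.*
3. *$\mathcal T(C[D^k[u]])$ is a marking of weight $\alpha+\beta k$ of a tree in $\mathcal L(\mathcal G)$.*

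*Proof.* In a derivation of $S\Rightarrow s:\mathsf o$, every source is $S$ or a subterm of a body, and the type of each source has finitely many refinements. Cutting the derivation at the judgments for non-terminals therefore leaves pieces whose size is bounded in terms of $\mathcal G$. The marks of a conclusion are those of its linear premises, and at most one more.

Consequently there is a constant $K\ge1$ with the following property. If a judgment for a non-terminal has $w>K$ marks, then going up through linear premises we can reach another judgment for a non-terminal with $w'$ marks, where
$$(w-K)/K\le w'\le w.$$
Start at the root and repeat this step until at most $K$ marks remain. The number of distinct values of $w$ encountered tends to infinity with $\mathrm{mk}(s)$. By Lemma 10, we can make it exceed the number of pairs $(A,\sigma)$ in which $\sigma$ refines the type of $A$.

We thus obtain a derivation of $S\Rightarrow C[D[u]]:\mathsf o$ with a path of linear premises that passes through
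$$A\Rightarrow D[u]:\sigma\qquad\text{and then}\qquad A\Rightarrow u:\sigma,$$
where $\beta=\mathrm{mk}(D[u])-\mathrm{mk}(u)$ is positive. Neither hole is under $\lambda\sharp$. Since $A$ is closed, neither $u$ nor $D[u]$ has a free variable other than $\sharp$.

The only side conditions on targets along this path are those of (Abs), and they concern only free copies. We may therefore repeat the segment between the two judgments any number $k\ge0$ of times. This gives $S\Rightarrow C[D^k[u]]:\mathsf o$, with $\alpha+\beta k$ marks, where $\alpha=\mathrm{mk}(C[u])$.

Substitute $\bullet$ for the free occurrences of $\sharp$ in $C$, $D$ and $u$, and put $\kappa=\langle\sigma\rangle$. Property 3 is Lemma 7. All sources have order at most $n$ and $\langle\cdot\rangle$ does not increase order, so $\kappa$ and all abstractions in the targets have order at most $n$. This gives properties 1 and 2. ∎

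Call a type $\kappa$ *periodic* if, for all closed pure terms $f:\kappa\to\mathsf o$, $g:\kappa\to\kappa$ and $u:\kappa$ over any finite alphabet, there are $i,j>0$ such that
$$\mathcal T(f(g^iu))\preceq\mathcal T(f(g^{i+j}u))\preceq\mathcal T(f(g^{i+2j}u))\preceq\cdots.$$
Under Conjecture 3 every type is periodic, by reflexivity and closure under application. Corollary 13 below shows, without the conjecture, that every type of order at most 2 is periodic.

*Proof of Theorem 4.* Take $C,D,u,\kappa$ from Lemma 11. Under either hypothesis, $\kappa$ is periodic. Apply this to $f=\lambda z.C[z]$, $g=\lambda z.D[z]$ and $u$, with $z$ fresh. We obtain $i,j>0$ such that the trees
$$\xi_k=\mathcal T(C[D^{i+kj}[u]])$$
satisfy $\xi_0\preceq\xi_1\preceq\cdots$. Their weights $\alpha+\beta(i+kj)$ are distinct, so $\xi_0\prec\xi_1\prec\cdots$.

Let $\pi_k\in\mathcal L(\mathcal G)$ be the tree of which $\xi_k$ is a marking. By Lemma 5, $\pi_0\prec\pi_1\prec\cdots$. By Lemma 1,
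$$|\pi_k|\le|\xi_k|\le\exp_n\bigl(|C|+(i+kj)|D|+|u|\bigr).$$
So we can take $c=j|D|$ and $d=|C|+i|D|+|u|$. ∎

## 6 Periodicity up to Order 2

We reprove the second-order Kruskal theorem of [1]. The test arguments are those used there. We pass from them to arbitrary arguments by a tree homomorphism.

Fix a finite alphabet, and let $\sqsubseteq$ be the logical relation on closed pure terms induced by $\preceq$. That is, $s\sqsubseteq_{\mathsf o}s'$ means $\mathcal T(s)\preceq\mathcal T(s')$, and $s\sqsubseteq_{\kappa\to\kappa'}s'$ means that $v\sqsubseteq_\kappa v'$ implies $s\,v\sqsubseteq_{\kappa'}s'\,v'$. This relation respects β-equality, and the terminals are monotone. The basic lemma of logical relations therefore gives $s\sqsubseteq s$ for every closed pure $s$.

**Theorem 12 ([1]).** *If $\kappa$ has order at most 2, then every infinite sequence $s_1,s_2,\dots$ of closed pure terms of type $\kappa$ has indices $i<i'$ with $s_i\sqsubseteq s_{i'}$.*

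*Proof.* Write $\kappa=\kappa_1\to\cdots\to\kappa_m\to\mathsf o$, where $\kappa_q$ takes $k_q\ge0$ ground arguments. For each $q$ and each $I\subseteq\{1,\dots,k_q\}$, take a fresh terminal $b_{q,I}$ of arity $|I|$, and put
$$B_{q,I}=\lambda x_1\cdots x_{k_q}.\,b_{q,I}\,\vec x_I,$$
where $\vec x_I$ lists in order the variables with index in $I$. There are finitely many tuples $(I_1,\dots,I_m)$. By Kruskal's theorem for tuples of trees, there are $i<i'$ such that
$$\mathcal T(s_i\,B_{1,I_1}\cdots B_{m,I_m})\preceq\mathcal T(s_{i'}\,B_{1,I_1}\cdots B_{m,I_m})\quad\text{for all }I_1,\dots,I_m.\tag{$*$}$$

Let $v_q\sqsubseteq v_q'$ be closed terms of type $\kappa_q$ over the original alphabet, for $q=1,\dots,m$. The normal form $r_q$ of $v_q\,x_1\cdots x_{k_q}$ is a tree with variables at some leaves. Let $I_q$ be the set of indices of the variables that occur in it. Let $h$ be the homomorphism on terms that replaces each $b_{q,I_q}\,\vec t$ with $[h(\vec t)/\vec x_{I_q}]r_q$. It preserves β-equality, fixes $s_i$ and $s_{i'}$, and sends $B_{q,I_q}$ to a term βη-equal to $v_q$. Hence it sends the two trees in $(*)$ to $\mathcal T(s_i\,\vec v)$ and $\mathcal T(s_{i'}\,\vec v)$.

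Moreover, $h$ preserves $\preceq$, by induction on the derivation. For the first rule, substitution into $r_q$ is monotone. For the second, the image of each child is a subtree of the image of its parent, because every variable of $\vec x_{I_q}$ occurs in $r_q$. Therefore
$$\mathcal T(s_i\,\vec v)\preceq\mathcal T(s_{i'}\,\vec v)\preceq\mathcal T(s_{i'}\,\vec v\,'),$$
where the last step uses $s_{i'}\sqsubseteq s_{i'}$. ∎

**Corollary 13.** *Every type of order at most 2 is periodic.*

*Proof.* Theorem 12, applied to $g\,u,\ g^2u,\dots$, gives $i,j>0$ with $g^iu\sqsubseteq g^{i+j}u$. Apply $g\sqsubseteq g$ repeatedly, and then $f\sqsubseteq f$. ∎

## 7 Related Work

Hayashi [5] proved a pumping lemma for indexed languages, and Kobayashi [6] proved one for deterministic recursion schemes.

Theorem 4, Conjecture 3 and Theorem 12 are due to Asada and Kobayashi [1]. We also take from them the use of an intersection-type transformation to produce terms $C[D^k[u]]$, and the observation that strict embeddings survive the erasure of annotations. Their annotations describe a path whose length is known only to be unbounded. They therefore need a further induction on the order, through a linearity-preserving version of the word-to-frontier transformation of [2]. The exact count in Lemma 11 replaces that part of their proof. In later work [3], they established a variation of the conjecture, and of the pumping lemma, at order 3.

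Section 4 follows the strategy of Parys [8] (see also [9]): undo the reductions one order at a time, and choose one path per order at a logarithmic loss. Our $\star$ plays the role of his markers. In his system, flags of each order are combined to give an estimate of the size of a tree. The new ingredient here is the markable parameter. It makes the counted objects part of the term and lets them pass through shared arguments without changing their number. No calculus of flags is then needed, and soundness is a single induction.

The distinction between plain and markable parameters resembles the productivity flags studied by Barozzini, Parys and Wróblewski [4], who prove their system complete for safe schemes. The treatment of linear parameters is the usual one from linear type systems.

## 8 Conclusion

We have proved the pumping lemma of Asada and Kobayashi under its original hypotheses, using one marking transformation and one application of periodicity. The marked family of Lemma 11 exists unconditionally at every order. The pumping lemma at order $n$ thus needs only the periodicity of types of order at most $n$, which we do not settle for $n\ge3$.

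## References

1. K. Asada and N. Kobayashi. Pumping lemma for higher-order languages. *ICALP 2017*, LIPIcs 80, 97:1–97:14. Full version: arXiv:1705.10699.
2. K. Asada and N. Kobayashi. On word and frontier languages of unsafe higher-order grammars. *ICALP 2016*, LIPIcs 55.
3. K. Asada and N. Kobayashi. Lambda-definable order-3 tree functions are well-quasi-ordered. *FSTTCS 2018*, LIPIcs 122, 14:1–14:15.
4. D. Barozzini, P. Parys and J. Wróblewski. Unboundedness for recursion schemes: a simpler type system. *ICALP 2022*, LIPIcs 229, 112:1–112:19.
5. T. Hayashi. On derivation trees of indexed grammars: an extension of the uvwxy-theorem. *Publ. RIMS, Kyoto Univ.* 9:61–92, 1973.
6. N. Kobayashi. Pumping by typing. *LICS 2013*.
7. J. B. Kruskal. Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture. *Trans. Amer. Math. Soc.* 95:210–225, 1960.
8. P. Parys. Intersection types and counting. *ITRS 2016*. Full version: arXiv:1701.05303.
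9. P. Parys. A type system describing unboundedness. *Discrete Math. Theor. Comput. Sci.* 22(4), 2020.
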